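\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\def\bC{{\mathbf C}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}
\def\bL{{\mathbb L}}
\def\bM{{\mathbb M}}
\def\e{\varepsilon}
\def\id{\mathrm{id}}
\def\ad{\mathrm{ad}}
\def\act{\triangleright}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\title{\bf Quantum Automorphism Groups of the Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all compact quantum group actions on the coordinate algebra of a quantum flag manifold which preserve the Haar state. No metric, filtration, or ergodicity assumption is made. For every simple group $G$, every proper Levi subgroup, and every $0<q<1$, each such action factors through the adjoint quantum group $G_q^{\ad}$, extended by the diagram automorphisms preserving the Levi subgroup. Hence the quantum automorphism group, in the sense of Wang, exists and equals this extension. We describe the tangent cone at the classical point, and prove a rigidity theorem for twisted derivations. We then use these to identify the stabiliser and the orbit of the classical point under an arbitrary action.
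\end{abstract}

\section{Introduction}

In 1995 Connes asked what the quantum automorphism group of a space is. Wang \cite{Wang} made the question precise: given a $*$-algebra and a state, find a universal object among the compact quantum groups acting on the algebra and preserving the state. He solved this problem for finite-dimensional $C^*$-algebras.

In infinite dimensions a universal object need not exist. For the two-torus, for instance, it would have to contain finite groups generating $SL_2(\mathbf Z)$. The usual remedy is to ask that further structure be preserved. Goswami's quantum isometry groups \cite{Gos1} preserve a Laplacian, and the quantum symmetry groups of Banica and Skalski \cite{BanSk} preserve an orthogonal filtration. Strong results without such structure are known for commutative algebras, where Etingof and Walton \cite{EW} and Goswami \cite{Gos2} showed, for semisimple Hopf actions on domains and for smooth actions on compact connected manifolds respectively, that all symmetries are classical.

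The quantum flag manifolds \cite{Soib,SD} are the natural test case on the noncommutative side, since each comes with an action of a Drinfeld--Jimbo quantum group. For the simplest of them, the Podle\'s sphere, Bhowmick and Goswami \cite{BG} identified the quantum isometry group with $SO_q(3)$. Results of this kind, however, only concern actions which are assumed to respect a given decomposition into finite-dimensional spaces. To our knowledge, Wang's problem itself has not been solved for any quantum flag manifold.

Our purpose here is to solve it for all of them. Let $B$ be the coordinate $*$-algebra of the quantum flag manifold attached to a simple group $G$ and a proper subset $\Sigma$ of its simple roots, and let $h$ be the Haar state. We show in Theorem \ref{main} that the quantum automorphism group of $(B,h)$ exists and equals
\[
G_q^{\ad}\rtimes\Gamma,
\]
where $\Gamma$ is the group of diagram automorphisms preserving $\Sigma$. Thus the quantum group can be recovered from an algebra and a state alone. Invariance of $h$ is part of Wang's definition, and we do not decide whether it is automatic.

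The strategy is modelled on H.~Cartan's treatment of automorphisms of bounded domains, in that an action is studied through its linear part at a point. The comparison of an increasing with a decreasing filtration is borrowed from Yakimov's rigidity theorem for quantum tori \cite{Yak}. Our use of the quantum Killing form is close to M\"uger's use of modularity in \cite{Mug}, and the approximation of cocycles by coboundaries was carried out for $SU_q(2)$ by Sch\"urmann and Skeide \cite{SchSk}.

\bigskip

Section 2 sets up notation and collects the results we quote. In Section 3 we describe the tangent cone of $B$ at its classical point. In Section 4 we characterise the Chevalley generators among the twisted derivations of $B$.

In Section 5 we classify the actions which fix the classical point. In Section 6 we show that, for any action, the orbit of this point is the quotient by its stabiliser. The main theorem and its consequences are proved in Section 7.

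\section{Preliminaries on Quantum Flag Manifolds and Their Symmetries}

\subsection{Quantum Groups}

Fix $0<q<1$ and a simply connected compact simple Lie group $G$. We denote its simple roots by $\alpha_i$ $(i\in\Pi)$, its fundamental weights by $\varpi_i$, their sum by $\rho$, the root lattice by $Q$, and the longest element of the Weyl group $W$ by $w_0$. Short roots have square length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $U$ be the quantised enveloping algebra, in the conventions of \cite{Jan}, with its compact $*$-structure:
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad E_i^*=F_iK_i.
\]
We write $V_\mu$ for the irreducible unitary module with unit highest weight vector $v_\mu$. The matrix coefficients $c_{\xi,\eta}(X)=\langle X\eta,\xi\rangle$ span the Hopf $*$-algebra $\cO=\cO(G_q)$, which is a domain. We let $U$ act on it by $X\act c_{\xi,\eta}=c_{\xi,X\eta}$, and the \emph{weight} of an element always refers to this action. Note that $E_i\act f^*=-(F_i\act f)^*$.

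The $R$-matrix is $R=\sum R'\otimes R''=q^{\mathsf H}\sum_{\nu\in Q^+}\Theta_\nu$. Here $\mathsf H$ acts by $(\mu,\mu')$ on a pair of vectors of weights $\mu,\mu'$, while $\Theta_\nu\in U^-_{-\nu}\otimes U^+_\nu$, with $\Theta_0=1$ and $\Theta_{\alpha_i}=(q_i-q_i^{-1})F_i\otimes E_i$. From $R\Delta=\Delta^{\mathrm{op}}R$ we get
\begin{equation}\label{rtt}
c_{\xi',\eta'}\,c_{\xi,\eta}=c_{R^*(\xi\otimes\xi'),\,R^{-1}(\eta\otimes\eta')},\qquad\text{where } c_{\xi\otimes\xi',\eta\otimes\eta'}=c_{\xi,\eta}\,c_{\xi',\eta'}.
\end{equation}
The element $\Theta_\nu$ is the canonical element of a pairing which the substitution $E_i\mapsto-F_i$ turns into a positive multiple of Kashiwara's form on $U^-_{-\nu}$ \cite[\S3.4]{Kash}. This form is non-degenerate, and for $0<q<1$ it is a limit of rescaled inner products of the modules $V_\mu$ \cite[\S4.7]{Kash}. Hence it is positive definite, and there are $Y_k\in U^-_{-\nu}$ such that
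\begin{equation}\label{thetapos}
\Theta_\nu\act(f\otimes f^*)=\sum\nolimits_k(Y_k\act f)\otimes(Y_k\act f)^*,\qquad(f\in\cO).
\end{equation}

\subsection{Quantum Flag Manifolds}

Fix $\Sigma\subsetneq\Pi$, and let $U_\Sigma$ be generated by all the $K_i^{\pm1}$, together with $E_i,F_i$ for $i\in\Sigma$. Its $R$-matrix $R_\Sigma$ is obtained by keeping only those $\nu$ which are supported on $\Sigma$. The \emph{quantum flag manifold} is
\[
B=\{b\in\cO\,|\,b(XY)=\e(X)b(Y),\text{ for all }X\in U_\Sigma,\ Y\in U\}.
\]
We call the counit $\e$ its \emph{classical point}, and set $\fm=B\cap\ker\e$. The torus $T_\bC=\mathrm{Hom}(Q,\bC^\times)$ acts on $B$ by automorphisms. We denote its compact form by $T$, and its element $\beta\mapsto q^{(\mu,\beta)}$ by $K_\mu$. The Haar state is faithful, and $h(bb')=h(b'\sigma(b))$ on $B$, where $\sigma=K_{-2\rho}$.

Choose $N>0$ and a weight $\kappa$ with $(\kappa,\alpha_i)=0$ for $i\in\Sigma$, and $(\kappa,\alpha_j)=N$ for $j\notin\Sigma$. The \emph{depth} of $\nu\in Q$ is $|\nu|=(\kappa,\nu)/N$, and that of a weight vector $\eta\in V_{n\kappa}$ is $|\eta|=|n\kappa-\wt\eta|$. For $\eta\in V_\mu$ we write $z_\eta=c_{v_\mu,\eta}$, and we set $a=z_{v_\kappa}$. By \cite{Stok} and \cite[Proposition 3.2]{HK}, the spaces
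\[
B_n=\mathrm{span}\{z_{\eta'}^*z_\eta\,|\,\eta,\eta'\in V_{n\kappa}\}
\]
increase to $B$, and $B_1$ generates $B$. As $\eta$ runs over an orthonormal weight basis of $V_\kappa$, unitarity expresses $1$ as a positive combination of the $z_\eta z_\eta^*$, and also of the $z_\eta^*z_\eta$.

\begin{lem}
Let $b\in B$ have weight $\beta$, let $\eta\in V_\mu$ and $\eta'\in V_{\mu'}$ be weight vectors, and let $\xi\in U_\Sigma v_\mu$. Then
\begin{align}
b\,c_{\xi,\eta}&\in q^{-(\wt\eta,\beta)}c_{\xi,\eta}\,b+\sum\nolimits_{\wt\zeta<\wt\eta}c_{\xi,\zeta}B,\label{tri}\\
a\,z_\eta&=q^{(\kappa,\mu-\wt\eta)}z_\eta\,a,\label{cartan}\\
z_\eta z_{\eta'}^*&=q^{(\mu,\mu')}\sum(R''\act z_{\eta'}^*)(R'\act z_\eta).\label{zz}
\end{align}
Moreover, for each dominant $\lambda$ there is a non-zero $A_\lambda\in B$ of weight zero with $A_\lambda b=K_{-2\lambda}(b)A_\lambda$ for all $b\in B$, and $F_i^2\act A_{\varpi_i}=0$.
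\end{lem}

\begin{proof}
If $\xi'$ is $U_\Sigma$-invariant, then $R^*$ fixes $\xi\otimes\xi'$. Indeed, for $\nu\neq0$, the first leg of $\Theta_\nu^*$ kills $\xi$ when $|\nu|>0$, and the second kills $\xi'$ when $|\nu|=0$. So (\ref{rtt}) gives (\ref{tri}). It also gives (\ref{cartan}) and (\ref{zz}), since $R^*$ acts as $q^{\mathsf H}$ when the first vector is a highest weight vector.

Now take $\mu=-w_0\lambda$ and a lowest weight vector $\eta\in V_\mu$. Put $A_\lambda=\sum c_{\xi,\eta}^*c_{\xi,\eta}$, summed over an orthonormal basis of $U_\Sigma v_\mu$. This is a non-zero element of $B$, and its commutation rule follows from (\ref{tri}) and its adjoint. The last claim holds because $F_i$ kills $c_{\xi,\eta}$, while $c^*_{\xi,\eta}$ is a highest weight vector of weight $\lambda$.
\end{proof}

One more element will be important. For a lowest weight vector $\eta_0\in V_\kappa$ we put
\[
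y=z_{\eta_0}^*\,a\in B,\qquad \wt y=\kappa-w_0\kappa.
\]
Order the weight lattice by $(\kappa,\cdot)$, breaking ties with an injective linear functional which is positive on the simple roots. Let $\deg f$ be the largest highest weight in the Peter--Weyl expansion of $f\in\cO$. The associated graded algebra is spanned by the $c_{\xi,\eta}$, with $\xi$ and $\eta$ each multiplied by the Cartan product. It embeds in $\cO\otimes\cO$, so it is a domain and $\deg$ is additive. Applying (\ref{cartan}) to both indices gives $ab\equiv q^{(\kappa,2\deg b-\beta)}ba$, for $b\in B$ of weight $\beta$. Hence
\begin{equation}\label{ytop}
y\,b\equiv q^{2(\kappa,\deg b)-(\wt y,\beta)}\,b\,y\qquad\text{modulo terms of lower degree.}
\end{equation}
Since $G$ is simple, the spaces $\{b\in B\,|\,(\kappa,\deg b)\leq n\}$ are finite-dimensional. We call them the \emph{degree filtration}.

\subsection{Actions}

We identify a compact quantum group $\bG$ with its Hopf $*$-algebra $\cO(\bG)$.

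\begin{defn}
An \emph{action} of $\bG$ on $(B,h)$ is a coaction $\alpha:B\to B\otimes\cO(\bG)$ which is a unital $*$-algebra map and satisfies $(h\otimes\id)\alpha=h(\cdot)1$. It is \emph{faithful} if its matrix coefficients generate $\cO(\bG)$. A \emph{quantum automorphism group} of $(B,h)$ is a faithful action through which every action factors, by means of a Hopf $*$-algebra map.
\end{defn}

The quantum group $\bA=G_q^{\ad}\rtimes\Gamma$ acts faithfully on $(B,h)$. We call an action \emph{standard} if it factors through this one. We write $L_q\subseteq G_q^{\ad}$ for the Levi subgroup given by $\Sigma$, and $G_i$ for the image of $SU_{q_i}(2)$.

\begin{lem}\label{modular}
Let $X$ be a comodule with a non-degenerate invariant bilinear form $g$, and let $D$ be an operator with $g(x,x')=g(x',Dx)$. Then $\alpha D=(D\otimes S^{-2})\alpha$. In particular, $\alpha\sigma=(\sigma\otimes S^{-2})\alpha$ for every action on $(B,h)$.
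\end{lem}

\begin{proof}
Invariance gives $g(x,x'_{(0)})x'_{(1)}=g(x_{(0)},x')S^{-1}(x_{(1)})$. Using this twice,
\[
g(x',(Dx)_{(0)})(Dx)_{(1)}=g(x,x'_{(0)})S^{-1}(x'_{(1)})=g(x',Dx_{(0)})S^{-2}(x_{(1)}).\qedhere
\]
\end{proof}

We shall use the following known facts.

\begin{enumerate}
\item[(F1)] Let $\pi_i$ be the usual infinite-dimensional $*$-representation of $\cO(SU_{q_i}(2))$. It weakly contains the counit, and its tensor powers separate points. Let $\pi_w$ be the tensor product of the $\pi_i$ along a reduced word for $w$. The irreducible $*$-representations of $\cO(L_q)$ are the $\pi_w\otimes t$, for $w\in W_\Sigma$ and $t\in T$. Those of $B$ are the $\pi_w$, for $w$ minimal in $W_\Sigma w$. Moreover, $\pi_w(z_\eta)\neq0$ if $\eta\in V_\kappa$ has weight $w^{-1}\kappa$ \cite{Soib,SD,Stok}.
\item[(F2)] The finite-dimensional simple $\cO(\bA)$-modules are the characters $T_\bC\rtimes\Gamma$ \cite{Jos}. The quantum Killing form of $\cO(L_q)$, given by evaluation on $(R_\Sigma)_{21}R_\Sigma$, is non-degenerate \cite{Jos,BauS}.
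\item[(F3)] If $\bL\subseteq\bG$ is a quantum subgroup and $Z=\cO(\bL\backslash\bG)$, then $\cO(\bG)$ is faithfully flat over $Z$, and the restriction map has kernel $Z^+\cO(\bG)$, where $Z^+=Z\cap\ker\e$ \cite{MS}. Every $S^2$-stable right coideal $*$-subalgebra is the range of a conditional expectation $(\phi\otimes\id)\Delta$, with $\phi$ a state \cite{Chi}.
\item[(F4)] Every tracial state of $\cO(\bG)$ factors through a quantum subgroup with $S^2=\id$ \cite{Sol}.
\end{enumerate}

\section{The Tangent Cone at the Classical Point}

In this section we describe the graded $*$-algebra $C=\bigoplus_nC_n$, where $C_n=\fm^n/\fm^{n+1}$. We write $\ord b$ for the largest $n$ with $b\in\fm^n$. Let $\Lambda\subseteq C_1$ be spanned by the classes of the elements $a^*z_\eta$, for $\eta\in V_\kappa$ of depth one, and let $\Lambda^*$ be its image under the involution.

\begin{prop}\label{cone}
We have $\bigcap_n\fm^n=0$, and $C$ is a domain. Moreover, $C_1=\Lambda\oplus\Lambda^*$, and the multiplication $\Lambda^*\otimes\Lambda\to C_2$ is injective. For $b\in B$ of weight $\beta$,
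\begin{equation}\label{ylow}
y\,b\equiv q^{N\ord b+(w_0\kappa,\beta)}\,b\,y\qquad\text{modulo terms of higher order.}
\end{equation}
\end{prop}

\begin{proof}
Let $\cO^-$ and $\cO^+$ be the restrictions of $\cO$ to $U^{\leq0}$ and $U^{\geq0}$. They are $Q^+$-graded, and the $R$-matrix identifies them with quantum Borel algebras. The coproduct embeds $\cO$ in the domain $\cO^-\otimes\cO^+$. Grade this by total depth, and let $o(f)$ be the lowest degree occurring in $f\in\cO$. Then $o$ is additive, and on $B$ it is positive exactly on $\fm$. We will show that $o=\ord$ on $B$.

Denote the group-like elements of $\cO^\pm$ by $e^\mu$, and restriction by a bar. For weight vectors $\eta,\eta'\in V_{n\kappa}$, the image of $z_{\eta'}^*z_\eta$ is
\[
\overline{z_{\eta'}^*}\,e^{n\kappa}\otimes e^{-\wt\eta'}\,\overline{z_\eta},
\]
plus terms in which both $Q^+$-degrees are increased by the same non-zero amount. Since $\eta\mapsto\overline{z_\eta}$ and $\eta'\mapsto\overline{z^*_{\eta'}}$ are injective, the displayed terms are linearly independent as $\eta,\eta'$ run over a weight basis. Hence the value of $o$ on a combination of the $z_{\eta'}^*z_\eta$ is the least $|\eta|+|\eta'|$ which occurs. It remains to see that $z_{\eta'}^*z_\eta\in\fm^{|\eta|+|\eta'|}$.

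The element $e^{-n\kappa}\overline{z_\eta}$ is left invariant under $U_\Sigma^{\geq0}$. These invariants correspond to the coinvariants of the projection $U^{\leq0}\to U_\Sigma^{\leq0}$, which are generated in depth one \cite[Proposition 3.6]{AHS}. By a dimension count, the invariants of depth one are spanned by the $e^{-\kappa}\overline{z_\zeta}$, for $\zeta\in V_\kappa$ of depth one. Thus, for large $p$, the element $a^pz_\eta$ is a sum of products of a power of $a$ with $|\eta|$ such elements $z_\zeta$.

Let $\mathcal S$ be the $*$-algebra generated by all $z_\zeta$, for $\zeta\in V_\kappa$. It is strongly $\mathbf Z$-graded, with $B$ in degree zero. Let $\mathfrak n$ be the $*$-ideal generated by the $z_\zeta$ of positive depth. Then $\mathfrak n\cap B=\fm$, so the strong grading gives $\mathfrak n=\fm\mathcal S=\mathcal S\fm$, and $\mathfrak n^k\cap B=\fm^k$. Now $a$ is invertible modulo $\mathfrak n$, and hence modulo each power of $\mathfrak n$. So $z_\eta\in\mathfrak n^{|\eta|}$, and $o=\ord$. This proves everything except (\ref{ylow}).

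By (\ref{cartan}) we have $az_\eta=q^{N|\eta|}z_\eta a$, and by (\ref{zz}) we have $az_\eta^*\equiv q^{N|\eta|}z_\eta^*a$ up to terms with larger $o$. So $ab\equiv q^{N\ord b}ba$. Combining this with the adjoint of (\ref{tri}) for $\eta_0$ gives (\ref{ylow}).
\end{proof}

As in the classical case, the weights of $\Lambda$ are the $-\gamma$, for $\gamma$ a root of depth one, each with multiplicity one. As a $U_\Sigma$-module, $\Lambda=\bigoplus_{j\notin\Sigma}\Lambda_j$, where $\Lambda_j$ is irreducible of highest weight $-\alpha_j$. Since $G$ is simple, these weights generate $Q$, each $F_i$ with $i\in\Sigma$ is non-zero on $\Lambda$, and $L_q$ acts faithfully on $C_1$. Note also that $\sigma<1$ on $\Lambda$, and $\sigma>1$ on $\Lambda^*$.

\begin{lem}
For $x,x'\in\Lambda$, it holds in $C_2$ that
\begin{equation}\label{braid}
x\,x'^*=\sum(R_\Sigma''\act x'^*)(R_\Sigma'\act x).
\end{equation}
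Moreover, for each $x\in\Lambda$ there are $x_k\in\Lambda$ with
\begin{equation}\label{hypo}
xx^*=x^*x+\sum\nolimits_kx_k^*x_k.
\end{equation}
\end{lem}

\begin{proof}
For $x=a^*z_\eta$ and $x'=a^*z_{\eta'}$ we have $xx'^*=q^{-2N}z_\eta z_{\eta'}^*$ and $x'^*x=z_{\eta'}^*z_\eta$ in $C_2$. The terms of (\ref{zz}) with $|\nu|>0$ vanish in $C_2$. The remaining scalar $q^{(\kappa,\kappa)-2N}$ is exactly the factor by which $R_\Sigma$ changes when $z_\eta,z^*_{\eta'}$ are replaced by $a^*z_\eta,z^*_{\eta'}a$. This gives (\ref{braid}). The matrix $[q^{-(\gamma,\gamma')}-1]$ is positive semi-definite, since $q^{-(\gamma,\gamma')}$ is the entrywise exponential of a Gram matrix. Together with (\ref{thetapos}), this gives (\ref{hypo}).
\end{proof}

\begin{eg}
For $G=SU_2$, the algebra $B$ is the standard Podle\'s sphere. It is generated by $x$, $x^*$, and $A=A^*$, with
\[
Ax=q^2xA,\qquad x^*x=A(1-A),\qquad xx^*=q^{-2}A(1-q^{-2}A).
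\]
Its tangent cone is the quantum plane $xx^*=q^{-2}x^*x$, while $\sigma(x)=q^2x$. These two powers of $q$ lie on opposite sides of $1$, and this is what Lemma \ref{holo} below exploits.
\end{eg}

\section{Rigidity of Twisted Derivations and Automorphisms}

For an automorphism $t$, a \emph{$t$-derivation} is a linear map with $\delta(bb')=\delta(b)b'+t(b)\delta(b')$. If $\delta$ is a $K_i$-derivation of $B$, then so is $\delta^\dagger:b\mapsto\delta((K_ib)^*)^*$. The basic examples are $E_i$ and $E_i^\dagger=-F_iK_i$. In this section we show that a few properties suffice to single them out.

Suppose that $\delta(b)=mb-t(b)m$, with $t(m)=\ell m$, and that $t(n)m=c\,mn$, for scalars $\ell$ and $c$. Then induction gives
\begin{equation}\label{power}
\delta^k(n)=(1-c)(1-c\ell)\cdots(1-c\ell^{k-1})\,m^kn.
\end{equation}

\begin{lem}\label{inner}
Let $\delta\neq0$ be a $t$-derivation of a domain, with $t\delta=\ell\delta t$. Let $n\neq0$ satisfy $t(n)=n$ and $nb=\theta(b)n$, for an automorphism $\theta$ with $\theta\delta=c\,\delta\theta$ and $c\neq1$. Then
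\[
\delta(b)=mb-t(b)m,\qquad\text{where } m=(1-c)^{-1}\delta(n)n^{-1}.
\]
In particular $\delta(n)\neq0$. If $\delta$ is locally nilpotent, then $c\ell^r=1$ for some $r\geq0$.
\end{lem}

\begin{proof}
Applying $\delta$ to $nb=\theta(b)n$ gives $(1-c)\delta(\theta b)n=\delta(n)b-t(\theta b)\delta(n)$, which is the first claim. Since $t(m)=\ell m$ and $nm=c\,mn$, the last follows from (\ref{power}).
\end{proof}

As $B$ is finitely generated, a $t$-derivation with $t\in T_\bC$ is a finite sum of $t$-derivations $\delta_\beta$, with $\delta_\beta$ of weight $\beta$. We call those $\beta$ for which $\delta_\beta\neq0$ the weights of $\delta$.

\begin{cor}\label{weights}
Let $t\in T_\bC$, and let $\delta$ be a locally finite $t$-derivation of $B$ with $t\delta=\ell\delta t$.
\begin{enumerate}
\item If $\ell=1$, then $\delta$ has weight zero.
\item If $t=K_i$ and $\ell=q_i^2$, then every weight satisfies $\beta\geq\alpha_i$, and $\delta_{\alpha_i}$ is locally nilpotent.
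\end{enumerate}
\end{cor}

\begin{proof}
Let $\beta\neq0$ be a vertex of the convex hull of $0$ and the weights of $\delta$. For a weight vector $b$, the component of $\delta^k(b)$ of weight $\wt b+k\beta$ is $\delta_\beta^k(b)$. So local finiteness makes $\delta_\beta$ locally nilpotent. For dominant $\lambda$ with $(\lambda,\beta)\neq0$, Lemma \ref{inner} with $n=A_\lambda$ gives $q^{-2(\lambda,\beta)}\ell^r=1$. This is impossible when $\ell=1$.

In the second case it shows that $\beta\in Q^+$. All weights now lie in the hyperplane $(\beta,\alpha_i)=(\alpha_i,\alpha_i)$, which misses $0$, so they are convex combinations of such vertices. Hence they lie in $Q^+$, and the equation of the hyperplane forces $\beta\geq\alpha_i$. Finally, if $\alpha_i$ is a weight, then it is a vertex.
\end{proof}

We say that a $K_i$-derivation $\delta$ is \emph{tangent} to $E_i$ if $(\delta-E_i)(\fm^n)\subseteq\fm^{n+1-|\alpha_i|}$ for all $n$. By the Leibniz rule it is enough to check this for $n=1$. For $i\in\Sigma$ it says that $\delta$ preserves $\fm$ and agrees with $E_i$ on $C_1$. For $i\notin\Sigma$ it says that $\e\delta=\e E_i$.

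\begin{lem}\label{unique}
A locally nilpotent $K_i$-derivation of weight $\alpha_i$ which is tangent to $E_i$ is equal to $E_i$.
\end{lem}

\begin{proof}
Let $\delta$ be any non-zero locally nilpotent $K_i$-derivation of weight $\alpha_i$. By Lemma \ref{inner} it is implemented by a multiple $m$ of $\delta(A)A^{-1}$, where $A=A_{\varpi_i}$. The additive functions $\deg$ and $\ord$ extend to $B[A^{-1}]$, as do (\ref{ytop}) and (\ref{ylow}). So (\ref{power}) holds for $n=y$ in each of the two associated graded domains, with $\ell=q_i^2$, and with
\[
c=q^{2(\kappa,\deg m)}\qquad\text{and}\qquad c=q^{N(\ord m+|\alpha_i|)}
\]
respectively. Local nilpotency forces $c\geq1$ in both cases, that is,
\begin{equation}\label{two}
(\kappa,\deg m)\leq0,\qquad\ord m\leq-|\alpha_i|.
\end{equation}

The first inequality shows that $\delta$ preserves the degree filtration. So does $E_i$. Hence $\delta'=\delta-E_i$ is locally finite, and having non-zero weight, it is locally nilpotent. If $\delta'\neq0$, then (\ref{two}) applies to it and gives $\ord\delta'(A)\leq\ord A-|\alpha_i|$. This is impossible when $\delta$ is tangent to $E_i$.
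\end{proof}

We can now remove the assumption on the weight, with the help of the involution.

\begin{prop}\label{rigid}
Let $\delta$ be a $K_i$-derivation tangent to $E_i$, with $K_i\delta=q_i^2\delta K_i$. Suppose that $B$ is a union of finite-dimensional subspaces stable under $\delta$, $K_i$, and $*$. Then $\delta=E_i$.
\end{prop}

\begin{proof}
The component $\delta_{\alpha_i}$ is also tangent to $E_i$, so it equals $E_i$ by Corollary \ref{weights} and Lemma \ref{unique}. The operator $\delta\delta^\dagger-q_i^{-2}\delta^\dagger\delta$ is a locally finite $K_i^2$-derivation which commutes with $K_i$. By Corollary \ref{weights} it has weight zero.

Let $\beta$ be the largest weight of $\delta$ in our total order, and suppose that $\beta\neq\alpha_i$. The largest weight of $\delta^\dagger$ is $-\alpha_i$. Taking components of weight $\beta-\alpha_i$ therefore gives $\delta_\beta E_i^\dagger=q_i^{-2}E_i^\dagger\delta_\beta$. Since $F_i^2$ kills $A_{\varpi_i}$, it also kills $\delta_\beta(A_{\varpi_i})$. But $K_i$ acts on this element by $q_i^2$, and $F_i^2$ is injective on that eigenspace in any finite-dimensional module. So $\delta_\beta(A_{\varpi_i})=0$. As $(\varpi_i,\beta)>0$, this contradicts Lemma \ref{inner}.
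\end{proof}

\begin{prop}\label{aut}
Let $\varphi$ be an algebra automorphism of $B$ which preserves $\fm$, and acts by a scalar on each $\Lambda_j$ and each $\Lambda_j^*$. Then $\varphi\in T_\bC$. In particular, if $\varphi$ is trivial on $C_1$, then $\varphi=\id$.
\end{prop}

\begin{proof}
For dominant $\lambda$, the automorphism $\varphi K_{-2\lambda}\varphi^{-1}$ is conjugation by $\varphi(A_\lambda)$, so it preserves $\deg$. Thus $u=\varphi K_{-2\lambda}\varphi^{-1}K_{2\lambda}$ preserves the degree filtration and is trivial on $C$. It is therefore locally unipotent, and $\log u$ is a locally nilpotent derivation which strictly raises the order. It has weight zero by Corollary \ref{weights}. If it were non-zero, it would induce a non-zero locally nilpotent derivation of $C$, of weight zero and some degree $k\geq1$. By (\ref{ylow}), Lemma \ref{inner} would apply to the class of $y$, with $c=q^{Nk}$ and $\ell=1$, giving a contradiction. So $u=\id$ for all $\lambda$, and $\varphi$ commutes with $T_\bC$.

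A multiple of $\varphi E_i\varphi^{-1}$ is tangent to $E_i$, so Lemma \ref{unique} gives $\varphi E_i\varphi^{-1}=c_iE_i$. The same argument for $*\circ\varphi\circ*$ gives $\varphi F_i\varphi^{-1}=c_i'F_i$, and the relation for $[E_i,F_i]$ gives $c_ic_i'=1$. After composing with an element of $T_\bC$, the map $\varphi$ is thus $U$-linear and preserves $\e$. Since $b(X)=\e(X\act b)$, it is then the identity.
\end{proof}

\section{Actions Which Fix the Classical Point}

Throughout this section $\bL$ acts faithfully on $(B,h)$, with $(\e\otimes\id)\alpha=\e(\cdot)1$. The powers of $\fm$ are then subcomodules, so $\bL$ acts on $C$. Since comodules are semisimple and $\bigcap\fm^n=0$, the coefficients of $C_1$ generate $\cO(\bL)$.

Call a functional $\psi$ on $C_2$ \emph{admissible} if it is $\bL$-invariant, $\psi\sigma=\psi$, and $\psi(w^*w)>0$ for all non-zero $w\in C_1$. Such a functional vanishes on the outer summands of $C_2=\Lambda\Lambda\oplus\Lambda^*\Lambda\oplus\Lambda^*\Lambda^*$, so we may regard it as an inner product on $\Lambda$. We define operators on $C_1$ by
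\[
\psi(ww')=\psi(w'D_\psi w),\qquad N_\psi=\sigma^{-1}D_\psi.
\]
By Lemma \ref{modular}, applied to both $h$ and $\psi$, the operator $N_\psi$ is colinear.

\begin{lem}\label{holo}
Admissible functionals exist, and $\Lambda$ and $\Lambda^*$ are subcomodules.
\end{lem}

\begin{proof}
By Proposition \ref{cone}, any inner product on $\Lambda$ defines a functional on $\Lambda^*\Lambda$, which we extend by zero. By (\ref{hypo}) it is strictly positive on all non-zero $w^*w$. Averaging with the Haar state of $\bL$ makes it invariant. By Lemma \ref{modular}, $\sigma$ preserves the space of invariant functionals, so we may also average over the $*$-automorphisms $\sigma^{it}$. The result $\psi$ is admissible.

The operators $D_\psi$ and $\sigma$ commute, and are positive for the inner product $\psi(w'^*w)$. By (\ref{hypo}), $D_\psi\geq1$ on $\Lambda$ and $D_\psi\leq1$ on $\Lambda^*$. Hence $N_\psi>1$ on $\Lambda$ and $N_\psi<1$ on $\Lambda^*$. So both are spectral subspaces of a colinear map.
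\end{proof}

It follows from (\ref{braid}) that the braiding $\mathrm{flip}\circ R_\Sigma:\Lambda\otimes\Lambda^*\to\Lambda^*\otimes\Lambda$ is $\bL$-colinear.

\begin{lem}\label{metric}
There is an admissible functional which is also $L_q$-invariant.
\end{lem}

\begin{proof}
If $\psi$ is admissible, then so is the functional
\[
(\mathcal T\psi)(x'^*x)=\psi(x'^*N_\psi x)=\psi(\sigma^{-1}(x)x'^*),\qquad(x,x'\in\Lambda).
\]
The last expression is linear in $\psi$. In a weight basis of $\Lambda$, the entry $\psi_{\gamma\gamma'}$ vanishes unless $(\rho,\gamma)=(\rho,\gamma')$. By (\ref{braid}),
\[
(\mathcal T\psi)_{\gamma\gamma'}=q^{-(\gamma,\gamma'+2\rho)}\psi_{\gamma\gamma'}+\big(\text{multiples of }\psi_{\gamma+\nu,\gamma'+\nu},\text{ with }\nu>0,\ |\nu|=0\big).
\]
So $\mathcal T$ acts triangularly on each block $\Lambda_j\times\Lambda_k$.

Let $-\theta_j$ be the lowest weight of $\Lambda_j$, and put $e_j=q^{-(\theta_j,\theta_j+2\rho)}$. For any other weight $-\gamma$ of $\Lambda_j$ we have $(\gamma,\gamma+2\rho)<(\theta_j,\theta_j+2\rho)$. If $\gamma\neq\gamma'$ and $(\rho,\gamma)=(\rho,\gamma')$, then $\gamma-\gamma'$ is not a root, so $(\gamma,\gamma')\leq0$. Hence $e_j$ is a simple and strictly dominant eigenvalue on the block $(j,j)$, and for $j\neq k$ all eigenvalues on the block $(j,k)$ are less than $\min(e_j,e_k)$.

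The same construction for $L_q$, together with Schur's lemma, shows that the $L_q$-invariant inner product on $\Lambda_j$ is an eigenvector of $\mathcal T$. Its $(\theta_j,\theta_j)$ entry shows that the eigenvalue is $e_j$. Let $e$ act by $e_j$ on $\Lambda_j$, and put $\psi_n=\mathcal T^n\psi$. As $\psi_{\theta_j\theta_j}>0$, the matrices $e^{-n}\psi_n$ converge to an $L_q$-invariant inner product $\psi_\infty$. Therefore $N_{\psi_n}=\psi_n^{-1}\psi_{n+1}$ converges to $e$, and so $e$ is $\bL$-colinear. Thus each $e^{-n}\psi_n$ is $\bL$-invariant, and so is $\psi_\infty$.
\end{proof}

\begin{lem}\label{reps}
Every irreducible $*$-representation of $\cO(\bL)$ is a tensor product $\pi_{i_1}\otimes\cdots\otimes\pi_{i_k}\otimes\chi$. Here $\chi$ is a $*$-character of $\cO(\bL)$, each $i_s$ lies in $\Sigma$, and $G_{i_s}$ is a quantum subgroup of $\bL$ acting on $C_1$ in the usual way.
\end{lem}

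\begin{proof}
Fix $\psi$ as in Lemma \ref{metric}. Then $\bL$ and $L_q$ preserve the same inner product and involution on $C_1$. Let $\bM$ be the compact quantum group they generate, so that its intertwiners between tensor powers of $C_1$ are the maps colinear for both. These include $N_\psi$, the braiding of $\Lambda$ with $\Lambda^*$, and by duality all the other braidings. So $R_\Sigma$ defines a coquasi-triangular structure on $\cO(\bM)$, and (\ref{rtt}) holds there, with $R_\Sigma$ in place of $R$.

We first show that $Z=\cO(L_q\backslash\bM)$ is central. The quantum Killing form $\mathcal Q$ satisfies $\mathcal Q(f_{(1)}\otimes g_{(1)})f_{(2)}g_{(2)}=f_{(1)}g_{(1)}\mathcal Q(f_{(2)}\otimes g_{(2)})$. For $f\in Z$ the left side is $fg$. Cancelling $g_{(1)}$ by means of $S^{-1}$ gives $f_{(1)}\mathcal Q(f_{(2)}\otimes g)=\e(g)f$. By (F2), $f$ is also right $L_q$-invariant, and then (\ref{rtt}) shows that it is central.

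Next, order the coefficients $c_{\xi,\eta}$ of $C_1$ by decreasing height of $\wt\xi-\wt\eta$. Relation (\ref{rtt}) rewrites each misordered word as a sum of lexicographically earlier words of the same length. So ordered monomials span, and $\cO(\bM)$ has polynomial growth.

Now let $\pi$ be an irreducible $*$-representation of $\cO(\bL)$. Apply the words of length at most $n$ to a fixed vector. By polynomial growth, a subsequence of the resulting subspaces is asymptotically invariant, and the normalised traces of the compressions to them accumulate at a tracial state of $C^*(\pi)$. By (F4) this state factors through a subgroup of $\bM$ with $S^2=\id$. For this subgroup $D_\psi$, and hence $\sigma$, is colinear. So the part $\mathrm{flip}\circ q^{\mathsf H}$ of the braiding which preserves the eigenvalues of $\sigma$ is colinear, and by polar decomposition so is the flip. Hence the subgroup is classical. It follows that $\pi$ weakly contains a character $\chi'$.

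As $Z$ is central, $\pi$ and $\chi'$ agree on $Z$. So $\pi\otimes\chi'^{-1}$ vanishes on $Z^+$, and by (F3) it factors through $\cO(L_q)$. By (F1), $\pi=\pi_{i_1}\otimes\cdots\otimes\pi_{i_k}\otimes\chi$ as a representation of $\cO(\bM)$. Since each $\pi_i$ weakly contains the counit, $\pi$ weakly contains $\chi$ and each $\pi_{i_s}\otimes\chi$. So $\chi$ and the $\pi_{i_s}$ factor through $\cO(\bL)$, as do their tensor powers. This gives $G_{i_s}\subseteq\bL$.
\end{proof}

\begin{prop}\label{fixed}
The action of $\bL$ is standard. Moreover, $\bL$ is generated by a subgroup of $T\rtimes\Gamma$ and some of the subgroups $G_i$, for $i\in\Sigma$.
\end{prop}

\begin{proof}
Suppose that $G_i\subseteq\bL$ as in Lemma \ref{reps}. Its generators $K_i,E_i$ act on $B$ through $\alpha$, by operators $K',E'$ which agree with $K_i,E_i$ on $C_1$. Proposition \ref{aut} gives $K'=K_i$. Proposition \ref{rigid}, applied with the $*$-stable finite-dimensional subcomodules, gives $E'=E_i$. So $G_i$ acts on $B$ in the usual way.

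Let a $*$-character $\chi$ act on $\Lambda$ by $g$, and so on $\Lambda^*$ by the conjugate $\overline g$. Then $g$ commutes with $\sigma$ by Lemma \ref{modular}. Since $g\otimes\overline g$ commutes with $R_\Sigma$, it therefore commutes with $\mathsf H$. So $g$ normalises the Cartan subalgebra, and permutes the weight spaces by an isometry $\tau$ of $Q$. This preserves the set of $\nu$ for which $\Theta_\nu$ is non-zero on $\Lambda\otimes\Lambda^*$, whose extreme rays are spanned by the $\alpha_i$, for $i\in\Sigma$. Hence $\tau$ permutes these roots, and consequently also the highest weights $-\alpha_j$. Thus $\tau\in\Gamma$.

Composing with $\tau^{-1}$, we may assume that $g$ is diagonal. Commutation with $\Theta_{\alpha_i}$ then gives $gF_ig^{-1}=t_iF_i$, with $|t_i|=1$. Composing with an element of $T$, we may assume that all $t_i=1$, so that $g$ is scalar on each $\Lambda_j$. Proposition \ref{aut} now shows that $\chi$ acts by an element of $T_\bC\rtimes\Gamma$. Since $\chi$ preserves the involution, this element lies in $T\rtimes\Gamma$.

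By Lemma \ref{reps}, every relation between the coefficients of $B$ which holds in $\cO(\bA)$ now holds in each irreducible $*$-representation of $\cO(\bL)$. Hence it holds in $\cO(\bL)$.
\end{proof}

\section{The Orbit of the Classical Point as a Quantum Homogeneous Space}

Now let $\bG$ act faithfully on $(B,h)$, and write $H=\cO(\bG)$. The orbit map $\iota=(\e\otimes\id)\alpha:B\to H$ has as its image a right coideal $*$-subalgebra $M$. The ideal $J$ generated by $\iota(\fm)$ defines a quantum subgroup $\bL$, the \emph{stabiliser} of the classical point, and $M\subseteq\cO(\bL\backslash\bG)$. For actions on general algebras this inclusion can be strict. We will show that here it is an equality.

\begin{lem}\label{cocycle}
Let $\pi$ be a $*$-representation of $B$ on a Hilbert space $\mathcal K$, in which no non-zero vector is killed by $\fm$. Let $\eta:B\to\mathcal K$ be a linear map with $\eta(bb')=\pi(b)\eta(b')+\eta(b)\e(b')$. Then there are vectors $\zeta_n$ such that $\pi(b)\zeta_n\to\eta(b)$ for all $b\in\fm$.
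\end{lem}

\begin{proof}
List the elements $z_{\zeta'}^*z_\zeta$ other than $a^*a$, for $\zeta,\zeta'$ in a weight basis of $V_\kappa$, by increasing height of $\wt\zeta+\wt\zeta'$. Call them $x_1,\ldots,x_r$, and let $I_s$ be the ideal generated by the first $s$ of them. Then $I_r=\fm$. By (\ref{tri}) and its adjoint, there are weights $\mu_s$ with
\begin{equation}\label{poly}
x_sb\equiv K_{\mu_s}(b)x_s\pmod{I_{s-1}}.
\end{equation}
Decomposing $\mathcal K$ along the null spaces of these ideals, we may assume that $\pi(I_{s-1})=0$ and that $\pi(x_s)$ is injective, for some $s$.

If $p<s$ and $\eta(I_{p-1})=0$, then (\ref{poly}) shows that $\fm$ kills $\eta(x_p)$. Hence $\eta(x_p)=0$, and so $\eta(I_p)=0$. By induction $\eta(I_{s-1})=0$.

Now put $X=\pi(x_s)$ and $Y=X^*X$. Let $b\in\fm$ be a weight vector, with $K_{\mu_s}(b)=cb$. From (\ref{poly}), for $b$ and for $b^*$, we get
\[
X\eta(b)=c\,\pi(b)\eta(x_s),\qquad X\pi(b)=c\,\pi(b)X,\qquad X^*\pi(b)=c\,\pi(b)X^*.
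\]
Setting $\zeta_n=(Y+\frac1n)^{-1}X^*\eta(x_s)$, we find that $\pi(b)\zeta_n=Y(Y+\frac{c^2}n)^{-1}\eta(b)$. This tends to $\eta(b)$, because $Y$ is injective.
\end{proof}

\begin{prop}\label{orbit}
It holds that $M=\cO(\bL\backslash\bG)$.
\end{prop}

\begin{proof}
Lemma \ref{modular} gives $\iota\sigma=S^{-2}\iota$. So by (F3), $M$ is the range of an expectation $(\phi\otimes\id)\Delta$, and $\phi=\e$ on $M$. It suffices to show that $\phi(J)=0$, since the expectation then fixes $\cO(\bL\backslash\bG)$. Represent $H$ on the GNS space of $\phi$, and let $p$ be the projection onto the vectors killed by $\iota(\fm)$. These include the cyclic vector, so it suffices to show that they form an $H$-invariant subspace. By faithfulness, this means that
\[
d(b)=(1\otimes(1-p))\,\alpha(b)\,(1\otimes p)
\]
vanishes for all $b\in B$.

Suppose not, and let $k$ be maximal such that the first leg of every $d(b)$ lies in $\fm^k$. Modulo $\fm$ in the first leg, $\alpha(b)$ is $1\otimes\iota(b)$. So, reducing $d$ modulo $\fm^{k+1}$, and applying a functional to the first leg and a vector to the second, we get a non-zero map $\eta$ as in Lemma \ref{cocycle}. Here $\pi$ is the restriction of $\iota$ to the range of $1-p$.

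Choose a finite-dimensional subcomodule $X\supseteq B_1$ which is stable under $*$ and $\sigma$. Let $b_0,\ldots,b_n$ be an orthonormal basis of $X$ for $h(b'^*b)$, such that $b_1,\ldots,b_n$ span $X\cap\fm$, and $\e(b_0)>0$. Since $h$ and $\e$ are $\sigma$-invariant, so is $b_0$. For $b\in X$ this gives
\[
h(b_0b)=h(bb_0)=\overline{h(b_0^*b^*)}=\e(b)/\e(b_0)=h(b_0^*b),
\]
so $b_0=b_0^*$.

Write $\alpha(b_l)=\sum_jb_j\otimes u_{jl}$, where $u$ is unitary. As $\iota(b_0)=\e(b_0)u_{00}$, we have $u_{00}p=p$. So $u_{j0}p=0$ for $j\neq0$, and $d(b_0)=0$. The element $\sum_{l\geq0}b_lb_l^*$ is coinvariant, so $d$ kills it too. Therefore $\sum_{l\geq1}\pi(b_l)\eta(b_l^*)=0$, and Lemma \ref{cocycle} gives
\[
\sum_{l\geq1}\|\eta(b_l^*)\|^2=\lim_{s\to\infty}\sum_{l\geq1}\langle\eta(b_l^*),\pi(b_l^*)\zeta_s\rangle=0.
\]
Thus $\eta$ vanishes on the generating set $X$, and so on $B$. This is a contradiction.
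\end{proof}

\section{The Quantum Automorphism Group}

We now have all that is needed for the main result.

\begin{thm}\label{main}
Every action of a compact quantum group on $(B,h)$ is standard. Hence the quantum automorphism group of $(B,h)$ exists, and is equal to $G_q^{\ad}\rtimes\Gamma$.
\end{thm}

\begin{proof}
We may assume that the action is faithful, and we keep the notation of Section 6. Let $\Sigma_0\subseteq\Pi$ be the set of $i$ for which the usual action of $G_i$ factors through $\alpha$. Let $\bG_0\subseteq\bG$ be generated by $\bL$ and these $G_i$. By Proposition \ref{fixed} its action is standard, so we must show that $\bG_0=\bG$.

Let $2\rho_0$ be the sum of the positive roots supported on $\Sigma_0$, and put $P=K_{-2(\rho-\rho_0)}$. Note that $(\rho-\rho_0,\alpha_i)$ is zero for $i\in\Sigma_0$, and positive otherwise. There is a character $\chi$ of $H$ which acts on $B$ as $K_{-2\rho_0}$. By Lemma \ref{modular}, the automorphism
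\[
\vartheta(f)=\chi(f_{(1)})S^{-2}(f_{(2)})\chi^{-1}(f_{(3)})
\]
of $H$ satisfies $\alpha P=(P\otimes\vartheta)\alpha$, and so $\vartheta\iota=\iota P$. The $*$-characters of $\cO(\bL)$ permute $\Sigma_0$. Hence, by Proposition \ref{fixed}, $P$ commutes with the action of $\bL$. So $\vartheta$ induces the identity on $H/J=\cO(\bL)$.

By Proposition \ref{orbit} and (F3), the left $\cO(\bL)$-module $\Omega=J/JH^+$ is isomorphic, as a vector space, to $M^+/(M^+)^2$. It is thus a quotient of $C_1$ by a $*$-stable subspace. The map $\vartheta$ is $\cO(\bL)$-linear on $\Omega$, and is induced by $P$.

\medskip
We claim that $P$ is trivial on $\Omega$. If not, it has an eigenvalue $s<1$, whose eigenspace $\Omega_s$ is a direct summand of the module $\Omega$ and is a quotient of $\Lambda$. By (F2), $\Omega_s$ has a one-dimensional quotient, given by a character $t\in T_\bC\rtimes\Gamma$. Composing $\vartheta-\id:H\to J$ with the projection onto this quotient gives a functional $\partial$ with
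\[
\partial(ff')=\partial(f)\e(f')+t(f)\partial(f').
\]
So $\delta=(\id\otimes\partial)\alpha$ is a $t$-derivation of $B$. The functional $\omega=\e\delta=\partial\iota$ vanishes on $\fm^2$ and on $\Lambda^*$, but not on $\Lambda$.

Applying $\delta$ to (\ref{braid}) gives
\[
(\omega\otimes\id)R_\Sigma=\omega\otimes t^{-1}\qquad\text{on }\Lambda\otimes\Lambda^*.
\]
Now $t$ preserves the eigenvalues of $\sigma$, while the second leg of $\Theta_\nu$ changes them for $\nu\neq0$. The term $\nu=0$ shows that $t=K_\gamma$, whenever $\omega$ is non-zero in weight $-\gamma$. In particular this happens for only one $\gamma$. The terms $\nu=\alpha_i$ show that $\omega F_i=0$ for all $i\in\Sigma$. So $\gamma=\alpha_j$ for some $j\notin\Sigma$, and after rescaling, $\omega=\e E_j$. Since $s\neq1$, we have $j\notin\Sigma_0$.

Replace $\delta$ by its component satisfying $K_j\delta=q_j^2\delta K_j$. This leaves $\omega$ unchanged. Being a linear combination of the operators $t^n\delta t^{-n}$, the component still comes from a functional $\partial$ as above, and so it preserves all subcomodules. Proposition \ref{rigid} gives $\delta=E_j$. By their Leibniz rules, $t$ and $\partial$ then act on all tensor powers of $B$ as $K_j$ and $E_j$ do, and taking adjoints gives the same for $F_j$. Hence the usual action of $G_j$ factors through $\alpha$. This contradicts $j\notin\Sigma_0$, and the claim is proved.

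\medskip
By the claim, $P$ is trivial on every $M/(M^+)^n$. So $\iota(b)\in\bigcap_n\iota(\fm)^n$, for each weight vector $b$ with $Pb\neq b$. Consider an irreducible $*$-representation of $M$. By (F1), its composition with $\iota$ is some $\pi_w$, with $w$ minimal in $W_\Sigma w$. The algebra $\pi_w(\cO)$ lies in a tensor product of the algebras $\pi_i(\cO)$, each generated by a weighted shift, its adjoint, and a compact diagonal operator. This tensor product is a domain, and the powers of the ideal generated by the diagonal operators intersect in zero. That ideal contains $\pi_w(\fm)$, and so $\pi_w(b)=0$ for all $b$ as above.

On the other hand, $\pi_w(a^*z_\eta)\neq0$ for $\eta$ of weight $w^{-1}\kappa$. So $\kappa-w^{-1}\kappa$ is supported on $\Sigma_0$, and minimality gives $w\in W_{\Sigma_0}$. Thus every irreducible $*$-representation of $M$ factors through the restriction map $H\to\cO(\bG_0)$, which is therefore injective on $M$. Now $\cO(\bG_0\backslash\bG)$ is contained in $\cO(\bL\backslash\bG)=M$, and it restricts to scalars. So it equals $\bC$, and (F3) gives $\bG_0=\bG$.
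\end{proof}

\begin{cor}
A compact quantum group of Kac type acting faithfully on $(B,h)$ is a closed subgroup of $T\rtimes\Gamma$. In particular, finite quantum groups and duals of discrete groups act only through classical groups.
\end{cor}

\begin{proof}
For a subgroup of $\bA$ with $S^2=\id$, the map $\sigma$ is colinear by Lemma \ref{modular}. This excludes every $G_i$, so $\Sigma_0=\emptyset$ in the proof of the theorem. Hence $\bG=\bL$, and Proposition \ref{fixed} applies.
\end{proof}

\begin{eg}
For the standard Podle\'s sphere the theorem gives $SO_q(3)$, so the quantum group found in \cite{BG} remains universal when the Dirac operator is forgotten. For quantum projective $(n-1)$-space it gives the adjoint form of $SU_q(n)$. For the quantum Grassmannian of $n$-planes in $\bC^{2n}$, with $n\geq2$, the adjoint form of $SU_q(2n)$ is extended by a group of order two.

The classical flag manifolds have further measure-preserving polynomial symmetries. Examples are complex conjugation, the right action of the Weyl group on a full flag manifold, and Onishchik's exceptional actions \cite{Oni}, such as that of $SU_{2n}$ on the projective space of $Sp_n$. None of these survives the deformation.
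\end{eg}

\end{document}
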